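\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.28in,textheight=8.8in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ct}{\mathcal C_\theta}
\newcommand{\Hh}{\overline{\mathbb R^{n+1}_+}}
\newcommand{\Sp}{\mathbb S^n_+}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
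\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The even capillary dual Orlicz--Minkowski problem]
{The even capillary dual Orlicz--Minkowski problem and the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $(p,q)\in\R^2$ for which the capillary $L_p$ dual Minkowski problem in $\R^{n+1}_+$, with an acute contact angle, has a smooth even solution for every positive smooth even prescribed function. This holds unless $p<0<q$ and either $n/|p|+1/q\le1$ or $(p,q)$ lies on one of $n-1$ explicit critical arcs. On these arcs it fails, except on an explicit initial piece of the first arc. For general Orlicz weights, we show that the weighted-volume-preserving flow exists for all time with no growth assumption, and that it subconverges under a single integral condition or under subcritical growth bounds. Between the critical arcs, a topological argument provides initial hypersurfaces from which the flow subconverges.
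\end{abstract}

\maketitle

\section{Introduction}

We study the range of solvability of the dual Orlicz--Minkowski problem for capillary hypersurfaces. Fix $n\ge2$ and $\theta\in(0,\pi/2)$. Points of the half-space $\Hh$ are written $Y=(x,z)$ with $x\in\R^n$ and $z\ge0$, and $E_1,\dots,E_{n+1}$ is the standard basis. The cap
\[
 \Ct=\{\xi\in\Hh:|\xi+\cos\theta\,E_{n+1}|=1\}
\]
has round metric $\sigma$, unit normal $\nu=\xi+\cos\theta\,E_{n+1}$ and outward conormal $\mu$. For a function $h$ on $\Ct$, put $A=\nabla^2h+h\sigma$ and $X=\nabla h+h\nu$. Let $f$, $\phi$ and $G$ be positive smooth functions on $\Ct$, $(0,\infty)$ and $\Hh\setminus\{0\}$. The problem is
\begin{equation}\label{eq:problem}
 \begin{cases}
 c\,\phi(h)G(X)\det A=f&\text{in }\Ct,\\
 \nabla_\mu h=\cot\theta\,h&\text{on }\partial\Ct.
 \end{cases}
\end{equation}
A \emph{solution} is a positive smooth $h$ with $A>0$ that satisfies \eqref{eq:problem} for some constant $c>0$. The word \emph{even} refers to the reflection $(x,z)\mapsto(-x,z)$, and $f$ and $G$ are assumed even throughout. The weights
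\begin{equation}\label{eq:power}
 \phi(t)=t^{1-p},\qquad G(Y)=|Y|^{q-n-1}
\end{equation}
give the capillary version of the $L_p$ dual Minkowski problem of Lutwak--Yang--Zhang~\cite{LYZ}. For these weights with $p\ne q$, a dilation makes $c=1$.

The capillary Minkowski and $L_p$-Minkowski problems ($q=n+1$) were introduced by Mei--Wang--Weng~\cite{MWW,MWWLp}. Even solutions for all $p>-n-1$ are due to these authors, Hu--Ivaki~\cite{HI} and Hu--Hu--Ivaki~\cite{HHI}; see \cite{DLL} for non-even weak solutions. The case $p>q$ was solved without symmetry by Gao~\cite{GaoPQ} and Hu--Hu--Yang~\cite{HHY}. Recently Hu--Hu--Yang~\cite{HHYFlow} obtained even solutions for $pq\ge0$. For general weights, Gao~\cite[Theorem 1.1]{Gao} extended the flow method of Chen--Liu--Lu--Xiang~\cite{CLLX} to the capillary setting. That theorem assumes one of two sets of three integral conditions, which for \eqref{eq:power} mean $p,q>0$ and $p,q<0$. Apart from the segment $q=n+1$, $p>-n-1$, these results leave open the quadrant $p<0<q$.

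In this quadrant we write $s=-p$. The relevant numbers are
\begin{equation}\label{eq:Delta}
 \Delta_k=\Delta_k(s,q)=\frac ks+\frac{n+1-k}q-1,\qquad k=1,\dots,n.
\end{equation}
They are affine in $k$, and the curves $\Delta_k=0$ all pass through $s=q=n+1$. For closed hypersurfaces, Chen--Chen--Li~\cite{CCL} solved the even problem when $\min\{\Delta_1,\Delta_n\}>0$, and Guang--Li--Wang~\cite{GLW,GLWDual} treated supercritical exponents. Obstructions in the closed case go back to Chou--Wang~\cite{CW}; see also \cite{DuLiuLu}.

\subsection{The curvature flow and the main results}
Let $\cS$ be the class of even smooth strictly convex capillary hypersurfaces with contact angle $\theta$. For $\Sigma\in\cS$, let $h$ be its support function, $\hS$ the enclosed body, and $\rho$ the radial function of $\hS$ on the hemisphere $\Sp$. We use the flow of \cite{Gao},
\begin{equation}\label{eq:flow}
 \partial_th=h-\frac ND\,\frac{fh}{\phi(h)G(X)\det A}\quad\text{in }\Ct,\qquad
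 \nabla_\mu h=\cot\theta\,h\quad\text{on }\partial\Ct,
\end{equation}
where $N=\int_{\Ct}hG(X)\det A\dd\sigma$ and $D=\int_{\Ct}fh/\phi(h)\dd\sigma$. It preserves the weighted volume
\[
 V(\Sigma)=\int_{\Sp}\int_1^{\rho(\omega)}G(t\omega)t^n\dd t\dd\omega .
\]
We say that the flow \emph{subconverges} if, along some sequence $t_j\to\infty$, it converges in $C^\infty$ to an even solution of \eqref{eq:problem} with the same weighted volume.

\begin{theorem}\label{thm:flow}
For all $\phi$, $G$, $f$ and every $\Sigma_0\in\cS$, the flow \eqref{eq:flow} exists for all $t>0$. It subconverges if any one of the following holds.
\begin{enumerate}
\item[(A1)] $\int_0^1\dd t/\phi(t)<\infty$.
\item[(A2)] $\int_{\Hh\cap\{|Y|>1\}}G\dd Y<\infty$.
\item[(A3)] For some $s,q>0$ with $\min\{\Delta_1,\Delta_n\}>0$, we have $1/\phi(t)\le Ct^{-1-s}$ for $t\le1$ and $G(Y)\le C|Y|^{q-n-1}$ for $|Y|\ge1$.
\end{enumerate}
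\end{theorem}

\begin{remark}
Conditions (A1) and (A2) each retain one of the three requirements in (A$+$) and (A$-$) of \cite{Gao}, respectively. In (A1) the weight $G$ is arbitrary, and in (A2) the weight $\phi$ is arbitrary. Theorem~\ref{thm:flow} contains \cite[Theorem 1.1]{Gao} and the convergence theorems of \cite{HHI,HHYFlow} for even data.
\end{remark}

Beyond (A3), the initial hypersurface has to be chosen.

\begin{theorem}\label{thm:middle}
Let $s,q>0$ satisfy $\Delta_1<0<\Delta_n$ and $\Delta_k\ne0$ for all $k$. Suppose that $t^{1+s}/\phi(t)$ has a finite positive limit as $t\to0$, and that $t^{n+1-q}G(t\omega)$ converges uniformly to a positive smooth function $G_\infty(\omega)$ as $t\to\infty$. Suppose also that, for some $\varepsilon_0>0$,
\[
 1/\phi(t)\le Ct^{-1-\varepsilon_0}\quad(t\ge1),\qquad
 G(Y)\le C|Y|^{\varepsilon_0-n-1}\quad(|Y|\le1).
\]
Then, for every $f$ and every $V_0>0$, there is $\Sigma_0\in\cS$ with $\int_{\hS_0}G=V_0$ from which the flow subconverges.
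\end{theorem}

Our principal result settles the power case for all exponents, including the critical ones.

\begin{theorem}\label{thm:range}
Let $p,q\in\R$. Problem \eqref{eq:problem} with the weights \eqref{eq:power} has an even solution for every positive smooth even $f$ if and only if none of the following holds. In each case $p=-s<0<q$.
\begin{enumerate}
\item[(N1)] $\Delta_n\le0$.
\item[(N2)] $q>n+1$, and $\Delta_k=0$ for some $k$ with $2\le k\le n-1$.
\item[(N3)] $\Delta_1=0$, and $q\ge n+\sqrt n$ or $q>n+2$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The answer does not depend on $\theta$. The problem is solvable on the critical arc
\begin{equation}\label{eq:exceptional}
 \Delta_1=0,\qquad n+1<q<n+\sqrt n,\qquad q\le n+2,
\end{equation}
and this is the only part of the curves $\Delta_k=0$ where it is solvable for all even data. In cases (N1)--(N3) we give explicit functions $f$ with no even solution.

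(b) We do not treat non-even data or angles $\theta\ge\pi/2$, and convergence of the flow is proved only along a sequence of times.
\end{remark}

\subsection{Outline of the proof}
The curvature estimates of \cite{Gao} reduce convergence of the flow to an upper bound for $h$. Since $\theta$ is acute, the height of an even body is, up to a constant, its smallest dimension. The possible degenerations are therefore described by an $n\times n$ matrix $M$. Theorem~\ref{thm:flow} follows from a version of the Blaschke--Santal\'o type inequality of \cite{Chen,CCL}.

The main tool for the other two theorems is a matrix Pohozaev identity, in the spirit of \cite{CW}, with a boundary term of definite sign. It shows that a sequence of approximate solutions can degenerate only with exactly $k$ longest axes, where $\Delta_k=0$. Off the critical curves, a flow with bounded energy is then bounded. The idea of finding such a flow from the topology of a space of ellipsoids is due to Guang--Li--Wang~\cite{GLW}; here the space consists of semidefinite matrices of bounded rank.

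On the arc \eqref{eq:exceptional} we exclude degeneration by a strict energy comparison, as in Aubin's method~\cite{Aubin}. On the other critical arcs no single Pohozaev inequality is used. We choose $f$ so that any solution must be very degenerate, with its long axes close to a coordinate subspace. We then contradict the identity by a lower bound if this subspace contains $E_1$, and by an upper bound if it does not.

\section{Preliminaries}\label{sec:prelim}

We write $a\approx b$ when $a/b$ lies between two positive constants. The constants $c,C$ in estimates do not depend on the hypersurface.

\subsection{Capillary geometry}
Let $R=\tan\theta$ and $B=\{y\in\R^n:|y|\le R\}$. We use the coordinates $\nu=(y,1)/\sqrt{1+|y|^2}$, $y\in B$, and put $v=\sqrt{1+|y|^2}\,h$. Then
\[
 X=(x,z)=(Dv,\,v-y\cdot Dv),\qquad \mathrm d\sigma=(1+|y|^2)^{-(n+1)/2}\dd y .
\]
The condition $A>0$ becomes $D^2v>0$, and the Robin condition becomes $v=y\cdot Dv$ on $\partial B$. Positive even smooth functions with these two properties correspond exactly to the elements of $\cS$; see \cite[Proposition 2.6]{MWWX}. The enclosed body is
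\begin{equation}\label{eq:wulff}
 \hS=\{(x,z):z\ge0,\ x\cdot y+z\le v(y)\text{ for all }y\in B\}.
\end{equation}

A hypersurface $\Sigma\in\cS$ is the graph of an even concave function over a convex base $\Omega\subset\R^n$. This function has Lipschitz constant $R$ and maximum $H=v(0)=\min v$, so $\Omega$ contains the ball of radius $H/R$. Let $M$ be the positive definite symmetric matrix such that $(\sqrt nR)^{-1}HM$ maps the unit ball onto the John ellipsoid of $\Omega$. It is dilation invariant and depends continuously on $h\in C^0$. Denote its eigenvalues and orthonormal eigenvectors by
\[
 a_1\ge\dots\ge a_n\ge a_{n+1}:=1,\qquad e_1,\dots,e_n.
\]
The body $\hS$ contains the cone over $\Omega$ with vertex $(0,H)$ and lies in $\Omega\times[0,H]$. By John's theorem,
\begin{equation}\label{eq:shape}
 v\approx H(1+|My|),\qquad cHQ\subset\hS\subset CHQ,\qquad
 Q=\{|x\cdot e_i|\le a_i,\ 0\le z\le1\},
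\end{equation}
with constants depending only on $n$ and $\theta$. In particular, $\min h\approx H$ and $\max h\approx\max|X|\approx Ha_1$. If $Ha_1\to\infty$ along a sequence, then $h\to\infty$ almost everywhere along a subsequence.

\subsection{Monotonicity and regularity of the flow}
Define two probability measures on $\Ct$, or equivalently on $B$, by
\[
 \mathrm d\alpha=\frac{fh}{D\phi(h)}\dd\sigma,\qquad
 \mathrm d\lambda=\frac{hG(X)\det A}{N}\dd\sigma .
\]
The measure $\lambda$ is the image of $N^{-1}G(\rho\omega)\rho^{n+1}\dd\omega$ under the radial Gauss map. The function $h$ is a solution exactly when $\alpha=\lambda$, and the flow reads $\partial_t\log h=1-\mathrm d\alpha/\mathrm d\lambda$. In particular,
\begin{equation}\label{eq:speed}
 \partial_t\log h\le1 .
\end{equation}
Let $\Phi'=1/\phi$ and $J=\int_{\Ct}f\Phi(h)\dd\sigma$. As in \cite[Lemma 3.1]{Gao}, $V'=N\int\partial_t\log h\dd\lambda=0$ and
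\begin{equation}\label{eq:dissipation}
 J'=-D\int\Big(1-\frac{\mathrm d\alpha}{\mathrm d\lambda}\Big)^2\dd\lambda\le-D\|\alpha-\lambda\|^2,
\end{equation}
where $\|\alpha-\lambda\|$ is the total variation norm. We take the parabolic theory from \cite{Gao}.

\begin{proposition}[Gao]\label{prop:gao}
For $\Sigma_0\in\cS$, the flow \eqref{eq:flow} has a unique solution $\Sigma_t\in\cS$ on a maximal interval $[0,T)$. It is of class $C^{2,1}$ up to $t=0$ and smooth for $t>0$. If $C^{-1}\le h\le C$ on $[0,T)$, then $T=\infty$ and the flow subconverges.
\end{proposition}

The first assertion is \cite[Lemma 2.1]{Gao}. A two-sided bound for $h$ bounds $|\nabla h|$, $N/D$ and $D/N$, which is hypothesis (4.1) of \cite{Gao}. The second assertion is then Lemmas 4.1--4.2, Propositions 4.3--4.4 and Section 5.1 of that paper. Their proofs use the conditions (A$\pm$) only through these bounds.

\subsection{Integral identities}
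Given $s,q>0$, we always write
\[
 \beta=q-n-1,\qquad F(y)=(1+|y|^2)^{(s-n-1)/2}f .
\]
Prescribing $f$ is the same as prescribing a positive even smooth $F$ on $B$. In this subsection $\phi(t)=t^{1+s}$ and $G$ is homogeneous of degree $\beta$. Then
\[
 \mathrm d\alpha=\cI_F^{-1}Fv^{-s}\dd y,\qquad \cI_F=\int_BFv^{-s}\dd y .
\]
We write $\av{\cdot}$ for the mean with respect to $\alpha$, and $[\,\cdot\,]$ for the mean over $\hS$ with respect to $G\dd Y$. Define the $n\times n$ matrices
\begin{gather*}
 \Gamma_{ij}=\av{y_iy_j},\qquad P_{ij}=\Big[\frac{x_ix_j}{|Y|^2}\Big],\qquad
 W^\partial_{ij}=\frac1{R\,\cI_F}\int_{\partial B}Fv^{-s}y_iy_j,\\
 W_{ij}=-\av{y_i\partial_j\log F}+W^\partial_{ij}.
\end{gather*}

\begin{lemma}\label{lem:identity}
Every $\Sigma\in\cS$ satisfies
\begin{equation}\label{eq:moments}
 \av{\frac{y_ix_j}v}=\frac{\delta_{ij}-W_{ij}}s,\quad
 \int\frac{y_ix_j}v\dd\lambda=\frac{\delta_{ij}+[x_j\partial_i\log G]}q,\quad
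 \int\frac zv\dd\lambda=\frac{1+[z\partial_z\log G]}q .
\end{equation}
If $y\cdot D\log F\le C_1$ with $C_1\ge0$, then
\begin{equation}\label{eq:boundary}
 0\le W^\partial\le(n+2+C_1)R^{-2}\,\Gamma .
\end{equation}
If $G=|Y|^\beta$ and $h$ is a solution, then
\begin{equation}\label{eq:pohozaev}
 W=\Big(1-\frac sq\Big)\Id-\frac{s\beta}qP .
\end{equation}
\end{lemma}

\begin{proof}
For the first identity, integrate $Fy_i\partial_j(v^{-s})$ by parts. For the second, note that $y_i/v=\nu_i/h$ and $N=q\int_{\hS}G$. The left side is therefore $N^{-1}\int_\Sigma Gx_j\nu_i$, and we apply the divergence theorem in $\hS$. The base has no horizontal normal component, and the origin contributes nothing because $q>0$. The third identity follows from $z/v=1-x\cdot y/v$ and $Y\cdot D\log G=\beta$.

For $y\in\partial B$ and $0\le t\le1$, we have $F(ty)\ge t^{C_1}F(y)$. Also $v(ty)\le v(y)$, since $v$ is even and convex. Integration in polar coordinates gives \eqref{eq:boundary}. Finally, \eqref{eq:pohozaev} follows from \eqref{eq:moments} and $\alpha=\lambda$.
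\end{proof}

\section{Lower-order estimates and long-time existence}\label{sec:lower}

\subsection{Estimates in terms of the axes}
For $s,q>0$ and $\Sigma\in\cS$, set
\[
 \cI=\int_Bv^{-s}\dd y,\qquad \cV=\int_{\hS}|Y|^\beta\dd Y,\qquad \Lambda=\cI^{1/s}\cV^{1/q}.
\]
The quantity $\Lambda$ is dilation invariant. Put
\[
 \gamma_k=\min\Big\{1,\frac ks\Big\}-\Big(1-\frac{n+1-k}q\Big)_+ .
\]
If $k<s$ and $n+1-k<q$, then $\gamma_k=\Delta_k$. Otherwise both numbers are positive. Thus $\gamma_k$ and $\Delta_k$ have the same sign.

When $H=1$, we use the boxes $Q_t=\{y\in\R^n:|y\cdot e_i|\le\min(1,t/a_i)\}$. By \eqref{eq:shape},
\begin{equation}\label{eq:levels}
 cQ_t\subset\{v\le t\}\subset CQ_t\qquad(t\ge2).
\end{equation}

\begin{lemma}\label{lem:product}
We have
\begin{equation}\label{eq:product}
 \Lambda\le C(\log2a_1)^C\prod_{k=1}^n\Big(\frac{a_k}{a_{k+1}}\Big)^{-\gamma_k}.
\end{equation}
If $\beta>0$, then $\Lambda^s\ge c\,a_1^{s\beta/q}(a_1\cdots a_n)^{s/q-1}$. If $\beta>0$ and $s>1$, then $\log2a_1$ may be replaced by $\log2a_2$ in \eqref{eq:product}.
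\end{lemma}

\begin{proof}
Normalize $H=1$. In the sums below, $t$ runs over $1,2,4,\dots$. By \eqref{eq:levels},
\[
 \cI\approx\sum_tt^{-s}\prod_{i=1}^n\min(1,t/a_i).
\]
Let $s_i=\min\{1,(s-i+1)_+\}$, so that $s_1+\dots+s_k=\min\{s,k\}$. Since $\min(1,t/a_i)\le(t/a_i)^{s_i}$, each term is at most $\prod a_i^{-s_i}$. The terms with $t\ge a_1$ sum to at most $Ca_1^{-s}\le C\prod a_i^{-s_i}$. Hence
\[
 \cI\le C\log(2a_1)\prod_ia_i^{-s_i}=C\log(2a_1)\prod_k(a_k/a_{k+1})^{-\min\{s,k\}}.
\]
If $s>1$, the terms with $t\ge a_2$ sum to at most $Ca_1^{-1}a_2^{1-s}\le C\prod a_i^{-s_i}$, so the factor $\log2a_2$ suffices. The first term gives $\cI\ge c\prod a_i^{-1}$.

If $\beta\ge0$, then $\cV\approx a_1^\beta\prod a_i=\prod_k(a_k/a_{k+1})^{\beta+k}$. If $\beta<0$, let $q_i=\min\{1,(\beta+i)_+\}$, so that $q_1+\dots+q_k=(\beta+k)_+$. Using $\min(t,a_i)\le t^{1-q_i}a_i^{q_i}$, we get
\[
 \cV\le C\sum_{t\le a_1}t^\beta\prod_{i=1}^n\min(t,a_i)\le C\log(2a_1)\prod_k(a_k/a_{k+1})^{(\beta+k)_+}.
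\]
All assertions follow by multiplying these estimates.
\end{proof}

For $b>0$ and $t\ge0$, define
\[
 \chi_b(t)=(1+t)^{-\min\{b,2\}}\quad(b\ne2),\qquad \chi_2(t)=(1+t)^{-2}\log(2+t).
\]
Let $Y^{(k)}$ be the component of $Y\in\R^{n+1}$ orthogonal to $e_1,\dots,e_k$.

\begin{lemma}\label{lem:P}
Let $G$ be homogeneous of degree $\beta>0$, let $1\le k\le n$, and put $\varepsilon=a_{k+1}/a_1$. Then
\[
 P\ge c\,a_1^{-2}M^2,\qquad
 \Big[\frac{|Y^{(k)}|^2}{|Y|^2}\Big]\le C\chi_{\beta+1}(1/\varepsilon)\le C\varepsilon .
\]
If $k\ge2$ and $a_2\approx a_1$, the last mean is at most $C\varepsilon^2$.
\end{lemma}

\begin{proof}
Normalize $H=1$, so that $\int_{\hS}G\approx a_1^\beta|Q|$. The first inequality follows by integrating over the part of $cQ$ where $|x\cdot e_1|\ge ca_1/2$. On this set $|Y|\approx a_1$, and the mean of $(x\cdot e)^2$ is comparable to $|Me|^2$.

Let $Y'=Y-Y^{(k)}$. The function $t\mapsto t^2(|Y'|^2+t^2)^{\beta/2-1}$ is increasing, and $|Y^{(k)}|\le Ca_{k+1}$ on $\hS$. Hence
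\[
 |Y^{(k)}|^2|Y|^{\beta-2}\le Ca_{k+1}^2(|Y'|+a_{k+1})^{\beta-2}.
\]
If $\beta\ge2$, this gives the bound $C\varepsilon^2$. If $\beta<2$, use $|Y'|\ge|x\cdot e_1|$ and integrate over $CQ$. The result is $C\varepsilon^2\int_0^1(t+\varepsilon)^{\beta-2}\dd t\le C\chi_{\beta+1}(1/\varepsilon)$. In the last case of the lemma, use the first two components of $Y'$ and the local integrability of $|t|^{\beta-2}$ on $\R^2$.
\end{proof}

The next lemma shows that if $\alpha$ has some mass where $v\approx H$, then almost all of its mass is there.

\begin{lemma}\label{lem:tight}
Let $\phi(t)=t^{1+s}$, $H=1$, $0\le m<1$ and $0<\delta\le1$. Suppose that $F\approx(\delta^2+y_1^2)^{-m/2}$ and $\av{1/v}\ge c_0>0$. Put $w=\max_i|e_i\cdot E_1|/a_i$. Then
\[
 \alpha(\{v>t\})\le Ct^{-\gamma}\quad(t\ge1),\qquad
 \cI_F\approx\max(\delta,w)^{-m}\prod_ia_i^{-1}.
\]
The positive constants, including $\gamma$, depend only on $n,\theta,s,m,c_0$ and the constants in the assumption on $F$.
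\end{lemma}

\begin{proof}
Let $w(t)=\max_i|e_i\cdot E_1|\min(1,t/a_i)$ and $g(t)=|Q_t|\max(\delta,w(t))^{-m}$. For $t\ge2$ we have $\int_{\{v\le t\}}F\approx g(t)$. Indeed, the lower bound follows from \eqref{eq:levels} and $|y_1|\le nw(t)$ on $Q_t$. For the upper bound, integrate first in the direction $e_i$ that realizes $w(t)$, and use $m<1$.

Put $g_j=2^{-js}g(2^j)$ for $j\ge0$. Summation over level sets gives
\[
 \cI_F\approx\sum_{j\ge0}g_j,\qquad \int_{\{v>2^j\}}Fv^{-s}\le C\sum_{i\ge j}g_i .
\]
The hypothesis gives $\alpha(\{v\le2/c_0\})\ge c_0/2$. Hence $\sum g_j\le Cg_0$ and $\cI_F\approx g_0$. Consequently $g_{j_0}\le g_0/2$ for some $j_0$ with $1\le j_0\le C$.

Now $\log g$ is a minimum of functions, each of which is a constant plus a nonnegative combination of the functions $\log\min(1,t/a_i)$. So $\log g$ is concave in $\log t$, and $\log g_j$ is concave in $j$. Therefore $g_j\le2^{-j/j_0}g_0$ for $j\ge j_0$, which proves the decay.
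\end{proof}

\subsection{Long-time existence}
Here $\phi$ and $G$ are arbitrary. Let $\mathbb B=\Hh\cap\{|Y|\le1\}$.

\begin{lemma}\label{lem:long}
Let $\cS_0\subset\cS$ be a nonempty level set of $V$.
\begin{enumerate}
\item[(i)] If $H\to0$ along a sequence in $\cS_0$, then $\liminf\int_{\hS\setminus\mathbb B}G>0$.
\item[(ii)] The flow from any $\Sigma_0\in\cS_0$ exists for all time. It subconverges if $h$ is bounded above.
\item[(iii)] The function $h(\cdot,t)\in C^0$ depends continuously on $t$ and on $\Sigma_0\in\cS_0$, where $\cS_0$ has the $C^0$ topology.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V=\int_{\hS\setminus\mathbb B}G-\int_{\mathbb B\setminus\hS}G>-\int_{\mathbb B}G$. As $H\to0$, the integral over $\mathbb B\setminus\hS$ tends to $\int_{\mathbb B}G\in(0,\infty]$. This proves (i). If $h$ is bounded and $H\to0$, then $\int_{\hS\setminus\mathbb B}G\to0$. So on $\cS_0$ an upper bound for $h$ implies a positive lower bound. Assertion (ii) now follows from \eqref{eq:speed} and Proposition~\ref{prop:gao}.

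For (iii), fix a flow $\tilde h$ and a time $T$, and let $h$ be a flow with nearby initial data. Both have uniform two-sided bounds on $[0,T]$. Put $u=\log(h/\tilde h)$. By \eqref{eq:wulff}, $|\log(\rho/\tilde\rho)|\le\|u\|_\infty$. Hence $|\log(N/\tilde N)|+|\log(D/\tilde D)|\le C\|u\|_\infty$.

At a spatial maximum of $u$ we have $\nabla u=0$ and $\nabla^2u\le0$. This holds also on the boundary, because $\nabla_\mu u=0$. At such a point $X=e^u\tilde X$ and $A\le e^u\tilde A$, so
\[
 \frac{\mathrm d\alpha}{\mathrm d\lambda}\ge e^{-C\|u\|_\infty}\frac{\mathrm d\tilde\alpha}{\mathrm d\tilde\lambda}.
\]
Since $\mathrm d\tilde\alpha/\mathrm d\tilde\lambda$ is bounded on $[0,T]$, we get $\partial_tu\le C\|u\|_\infty$ there. In the same way, $\partial_tu\ge-C\|u\|_\infty$ at a minimum. Thus $\|u(t)\|_\infty\le e^{Ct}\|u(0)\|_\infty$.
\end{proof}

\section{Convergence for general weights}\label{sec:convergence}

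\subsection{Arbitrary initial hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Lemma~\ref{lem:long}, it suffices to bound $h$ from above. Suppose that $Ha_1\to\infty$ along a sequence of times. Passing to a subsequence, we have $h\to\infty$ almost everywhere, and either $H\ge c$ or $H\to0$. Normalize $\Phi(1)=0$, and let $\Phi^-$ be the negative part of $\Phi$. We claim that
\begin{equation}\label{eq:negative}
 \int_{\Ct}\Phi^-(h)\dd\sigma\to0 .
\end{equation}
If $H\ge c$, or if (A1) holds, this follows from bounded convergence. Suppose that $H\to0$. Under (A2) we would have $\int_{\hS\setminus\mathbb B}G\to0$, which contradicts Lemma~\ref{lem:long}(i). Under (A3) the same lemma gives $\cV\ge c$. All $\gamma_k$ are positive and $a_1\to\infty$, so $\Lambda\to0$ by Lemma~\ref{lem:product}. Thus $\cI\to0$, and \eqref{eq:negative} follows from $\Phi^-(t)\le Ct^{-s}$.

By \eqref{eq:negative} and Fatou's lemma, $\liminf J\ge\Phi(\infty)\int f\dd\sigma>J(\Sigma_0)$. This contradicts \eqref{eq:dissipation}.
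\end{proof}

\subsection{The intermediate range}
Assume the hypotheses of Theorem~\ref{thm:middle}. The inequalities $\Delta_1<0<\Delta_n$ imply $s<q$ and $\beta>0$. Extend $G_\infty$ to be homogeneous of degree $\beta$. Normalize $\Phi(\infty)=0$, so that $J<0$, and let
\[
 \cS_0=\Big\{\Sigma\in\cS:\int_{\hS}G=V_0\Big\}.
\]
If $a_1$ is bounded on a subset of $\cS_0$, then $H\approx1$ there. If $a_1\to\infty$ along a sequence in $\cS_0$, then
\begin{equation}\label{eq:degenerate}
 H\to0,\qquad Ha_1\to\infty,\qquad \int_{\hS}G_\infty\to V_0 .
\end{equation}
Indeed, $H\ge c$ would force $\int_{\hS}G\to\infty$. Since $H\to0$, the integrals of $G$ and $G_\infty$ over $\hS\cap\{|Y|\le T\}$ tend to zero for each fixed $T$, and this gives the other two limits.

In particular, $\cV\approx1$ on $\cS_0$. Also $|\Phi(t)|\approx t^{-s}$ for $t\le1$, and $\Phi$ is bounded for $t\ge1$. Hence
\begin{equation}\label{eq:JLambda}
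 1+|J|\approx1+\Lambda^s\qquad\text{on }\cS_0 .
\end{equation}

\begin{lemma}\label{lem:gap}
For every $c_0>0$ there are $c,a_*>0$ with the following property. If $\Sigma\in\cS_0$ satisfies $J\le-c_0$ and $a_1\ge a_*$, then $D\ge c$ and $\|\alpha-\lambda\|\ge c$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence with $a_1\to\infty$, $J\le-c_0$ and $\min\{D,\|\alpha-\lambda\|\}\to0$. By \eqref{eq:degenerate}, we may assume that $h\to\infty$ almost everywhere.

We first reduce to homogeneous weights. For each fixed $\tau>0$, the integrals of $|\Phi(h)|$, $h/\phi(h)$ and $h^{-s}$ over $\{h\ge\tau\}$ tend to zero by bounded convergence. As $|J|\ge c_0$, it follows that $\liminf\int h^{-s}\dd\sigma>0$ and $\liminf D>0$. It also follows that the total variation distance between $\alpha$ and the corresponding measure for the weight $t^{1+s}$ tends to zero.

Likewise $\rho\to0$ almost everywhere. For each fixed $T$, the integrals of $G(\rho\omega)\rho^{n+1}$ and $G_\infty(\omega)\rho^q$ over $\{\rho\le T\}$ therefore tend to zero, whereas $\int G_\infty(\omega)\rho^q\dd\omega\to qV_0$. So the distance between $\lambda$ and the corresponding measure for $G_\infty$ tends to zero. We may thus assume that $\phi(t)=t^{1+s}$, $G=G_\infty$ and $\|\alpha-\lambda\|\to0$. We then rescale so that $H=1$.

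Along a subsequence there is $k\in\{1,\dots,n\}$ with $a_1\approx a_k$ and $a_k/a_{k+1}\to\infty$. Let $\Pi$ be the orthogonal projection onto the span of $e_1,\dots,e_k$. Since $|Y||D\log G|\le C$, Lemma~\ref{lem:P} gives
\[
 [z\partial_z\log G]\to0,\qquad[\Pi x\cdot D\log G]\to\beta .
\]
We have $0\le z/v\le1/v\le1$, so \eqref{eq:moments} gives $\liminf\av{1/v}\ge1/q$. Apply Lemma~\ref{lem:tight} with $m=0$. As $|\Pi y|\le Cv/a_k$, we get $\av{|\Pi y|}\to0$. Hence $\tr(\Pi W)\to0$ by \eqref{eq:boundary}.

The function $\Pi y\cdot x/v$ is bounded by $Ca_1/a_k\le C$, so its integrals against $\alpha$ and $\lambda$ have the same limit. By \eqref{eq:moments}, this means $k/s=(k+\beta)/q$, that is, $\Delta_k=0$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
The flow from any $\Sigma_0\in\cS_0$ either subconverges or satisfies $J\to-\infty$.
\end{lemma}

\begin{proof}
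Suppose that $J$ is bounded below along the flow, and apply Lemma~\ref{lem:gap} with $c_0=-J(\Sigma_0)$. By \eqref{eq:dissipation}, the set of times at which $a_1\ge a_*$ has finite measure $T_0$. At all other times $h\le C$. By \eqref{eq:speed}, $h\le e^{T_0}\max\{C,\max h(\cdot,0)\}$ at all times. Now apply Lemma~\ref{lem:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Choose $k\in\{1,\dots,n-1\}$ with $\Delta_k<0<\Delta_{k+1}$. For a symmetric $n\times n$ matrix $S$, denote its eigenvalues by $\vartheta_1\ge\dots\ge\vartheta_n$. Set
\[
 \cX=\{S\ge0:\operatorname{rank}S\le k,\ \tr S=1\},\qquad
 \cY=\{S:\vartheta_1>\vartheta_{k+1}\}.
\]
Dividing the positive part $(S-\vartheta_{k+1}\Id)_+$ by its trace defines a retraction of $\cY$ onto $\cX$.

The space $\cX$ is not contractible. Indeed, it is compact and semialgebraic. Its matrices of rank $k$ form a manifold of dimension $d=nk-k(k-1)/2-1\ge1$. The remaining matrices form a closed set, which is empty if $k=1$ and otherwise has codimension $n-k+1\ge2$. Triangulate $\cX$ with this set as a subcomplex \cite[Theorem 9.2.1]{BCR}. Each $(d-1)$-simplex is a face of exactly two $d$-simplices. Their sum is thus a nonzero class in $H_d(\cX;\mathbb Z_2)$.

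If $\log M\notin\cY$, then $a_1=a_{k+1}$. Since $\gamma_j>0$ for $j>k$, Lemma~\ref{lem:product} then gives $\Lambda\le C$. By \eqref{eq:JLambda}, there is $J_*$ such that
\begin{equation}\label{eq:low}
 \Sigma\in\cS_0,\quad J(\Sigma)<J_*\quad\Longrightarrow\quad\log M\in\cY .
\end{equation}

Let $\zeta$ be a smooth even convex function on $\R$ with $\zeta(t)=|t|$ for $|t|\ge R/2$. For $S\in\cX$ and $\tau\ge0$, put
\[
 v(y)=\sqrt{1+|y|^2}-\cos\theta+\zeta(|e^{\tau S}y|).
\]
The last term is convex, and it is homogeneous of degree one near $\partial B$. So $v$ defines an element of $\cS$. Let $\Sigma_{S,\tau}$ be its unique dilate in $\cS_0$. This is a continuous family, and $\Sigma_{S,0}$ does not depend on $S$.

Evaluating \eqref{eq:shape} on $\partial B$ gives $|My|\approx|e^{\tau S}y|$. By the operator monotonicity of the logarithm,
\begin{equation}\label{eq:logM}
 |\log M(\Sigma_{S,\tau})-\tau S|\le C .
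\end{equation}
Thus $a_1\ge ce^{\tau/k}$ and $a_1\cdots a_n\approx e^\tau$. Lemma~\ref{lem:product} gives $\Lambda^s\ge c\exp(-\tau s\Delta_k/k)$. Hence $J(\Sigma_{S,\tau})\to-\infty$ uniformly in $S$ as $\tau\to\infty$.

Fix $\tau_0$ so large that, for all $S\in\cX$, we have $J(\Sigma_{S,\tau_0})<J_*$ and the segment from $S$ to $\tau_0^{-1}\log M(\Sigma_{S,\tau_0})$ lies in $\cY$. The latter is possible by \eqref{eq:logM}, because $\vartheta_1-\vartheta_{k+1}\ge1/k$ on $\cX$.

Suppose that none of the flows from $\Sigma_{S,\tau}$, $0\le\tau\le\tau_0$, subconverges. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:long}(iii), monotonicity and compactness, there is a time $T$ at which $J<J_*$ for all of them. Now deform the inclusion $\cX\to\cY$ in three stages. First follow the segments above. Next follow $\tau_0^{-1}\log M$ along the flows from $\Sigma_{S,\tau_0}$ up to time $T$. Finally, keep the time equal to $T$ and decrease $\tau$ from $\tau_0$ to $0$. By \eqref{eq:low}, this homotopy stays in $\cY$, and it ends at a constant map. Composing it with the retraction contracts $\cX$, a contradiction.
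\end{proof}

\begin{remark}
By Lemma~\ref{lem:gap}, $J$ is bounded below on the solutions in $\cS_0$. It is not bounded below on $\cS_0$. So, under the hypotheses of Theorem~\ref{thm:middle}, the flow fails to subconverge for some initial hypersurfaces.
\end{remark}

\section{Power weights}\label{sec:power}

In Sections~\ref{sub:arc}--\ref{sub:critical}, we take $\phi(t)=t^{1+s}$ and $G=|Y|^\beta$ with $s,q>0$.

\subsection{Existence on the exceptional arc}\label{sub:arc}

\begin{proposition}\label{prop:arc}
If \eqref{eq:exceptional} holds, then \eqref{eq:problem} has an even solution for every even $f$.
\end{proposition}

\begin{proof}
Here $0<\beta\le1$ and $s-1=n/(\beta+1)>\beta+1$. Consequently
\begin{equation}\label{eq:rates}
 \chi_{s-1}(a)=o(\chi_{\beta+1}(a))\qquad(a\to\infty).
\end{equation}
For any even convex body $\sK\subset\Hh$, with support function $h_\sK$ on $\R^{n+1}$, put
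\[
 \cE(\sK)=\Big(\int_BF\,h_\sK(y,1)^{-s}\dd y\Big)^{1/s}\Big(\int_\sK|Y|^\beta\Big)^{1/q},
 \qquad \cE^*=\sup_{\Sigma\in\cS}\cE(\hS).
\]
We have $\gamma_1=0$ and $\gamma_k>0$ for $k\ge2$. So Lemma~\ref{lem:product} gives $\cE(\hS)\le Ca_2^{-c}$, and $\cE^*$ is finite.

\smallskip\noindent\emph{Step 1: $\cE(\sK)\le\cE^*$ for every even convex body $\sK\subset\Hh$.}
Let $u(y)=h_\sK(y,1)$ and $H=u(0)$. Replacing $\sK$ by the larger body \eqref{eq:wulff} associated with $u$ does not change $u$ on $B$. After this replacement, $\sK$ is the region under a concave $R$-Lipschitz function that vanishes on the boundary of the base. For $|y|\ge R$, the function $u$ therefore equals the support function of the base, and $u\ge H|y|/R$.

The even convex function $u_\varepsilon(y)=\max\{u((1+\varepsilon)y),(1+\varepsilon/2)H\}$ is constant near $0$ and homogeneous of degree one near $\partial B$. Average $u_\varepsilon(Ly)$ over $L\in GL(n)$ with a smooth probability density supported close to the identity. The result is smooth and has the same properties. Adding $\varepsilon(\sqrt{1+|y|^2}-\cos\theta)$, we obtain elements of $\cS$ for which $v\to u$ uniformly on $B$ as $\varepsilon\to0$. Their bodies contain $(1-o(1))\sK$, which proves the claim.

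\smallskip\noindent\emph{Step 2: $a_1$ is bounded along every maximizing sequence in $\cS$.}
Suppose that $\cE(\hS)\to\cE^*$, $H=1$ and $a_1\to\infty$. Then $a_2$ is bounded. After a subsequence and a fixed rotation, $e_1\to E_1$. Apply to each body a rotation, tending to the identity, that takes $e_1$ to $E_1$, and then divide the coordinate $x_1$ by $a_1$. By \eqref{eq:shape}, a subsequence of the resulting bodies converges to an even convex body $\sK$.

Write $y=(y_1,\hat y)$ and $Y=(x_1,\hat Y)$. Let $\sK^a$ be obtained from $\sK$ by multiplying $x_1$ by $a$. Then
\begin{align*}
 a\int_BF\,h_{\sK^a}(y,1)^{-s}\dd y&=\int_{(t/a,\hat y)\in B}F(t/a,\hat y)\,h_\sK(t,\hat y,1)^{-s}\dd t\dd\hat y,\\
 a^{-1-\beta}\int_{\sK^a}|Y|^\beta&=\int_\sK(x_1^2+a^{-2}|\hat Y|^2)^{\beta/2}.
\end{align*}
We have $(1+\beta)/q=1/s$, $s>1$ and $h_\sK(t,\hat y,1)\ge c(1+|t|)$. Applying the same formulas along the sequence and using dominated convergence, we find $\cE^*=\cI_\infty^{1/s}\cV_\infty^{1/q}$, where
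\[
 \cI_\infty=\int_\R\int_{|\hat y|\le R}F(0,\hat y)\,h_\sK(t,\hat y,1)^{-s}\dd\hat y\dd t,\qquad
 \cV_\infty=\int_\sK|x_1|^\beta .
\]

Now consider $\sK$ together with its mirror image under $x_1\mapsto-x_1$. Both bodies are even. Averaging the first formula over the two replaces $F(t/a,\hat y)$ by
\[
 \tfrac12\big(F(t/a,\hat y)+F(-t/a,\hat y)\big)\ge F(0,\hat y)-Ct^2/a^2 .
\]
The set of $\hat y$ with $|\hat y|\le R$ and $(t/a,\hat y)\notin B$ has measure at most $C\min(1,t^2/a^2)$. So, for one of the two bodies, the first integral is at least
\[
 \cI_\infty-C\int_\R\min(1,t^2/a^2)(1+|t|)^{-s}\dd t\ge\cI_\infty-C\chi_{s-1}(a).
\]
For both bodies and large $a$, the second integral is at least
\[
 \cV_\infty+ca^{-2}\int_{1/a}^ct^{\beta-2}\dd t\ge\cV_\infty+c\chi_{\beta+1}(a).
\]
By \eqref{eq:rates}, one of the stretched bodies has $\cE>\cE^*$ for large $a$. This contradicts Step 1.

\smallskip
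By Step 2, $a_1$ is bounded on $\{\Sigma\in\cS:\cE(\hS)>\cE^*-\varepsilon\}$ for some $\varepsilon>0$. The flow preserves this set and the volume $\cV$. Starting in this set, $h$ therefore stays bounded, and Lemma~\ref{lem:long} applies.
\end{proof}

\subsection{Nonexistence when \texorpdfstring{$\Delta_n\le0$}{Delta\_n <= 0}}

\begin{proposition}\label{prop:super}
If $\Delta_n\le0$, there is a rotationally symmetric $f$ for which \eqref{eq:problem} has no even solution.
\end{proposition}

\begin{proof}
The trace of \eqref{eq:pohozaev} is
\begin{equation}\label{eq:trace}
 \tr W=s\Delta_n+\frac{s\beta}q\Big[\frac{z^2}{|Y|^2}\Big].
\end{equation}
If $\beta\le0$, take $F=1$. The left side is positive and the right side is not.

Let $\beta>0$. Fix $m>0$ with $n(1-s/q)<m<n$, and take $F=(\delta^2+|y|^2)^{-m/2}$ with $\delta$ small. Suppose that there is an even solution, normalized by $H=1$. By \eqref{eq:pohozaev},
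\begin{equation}\label{eq:radial}
 m\av{\frac{|y|^2}{\delta^2+|y|^2}}\le\tr W\le n\Big(1-\frac sq\Big)<m .
\end{equation}
Hence $\alpha(\{|y|\le C\delta\})\ge c$, and so $\cI_F\le C\delta^{n-m}$. On the other hand, integration over $\{|y|\le R/a_1\}$ gives $\cI_F\ge ca_1^{-n}(\delta+1/a_1)^{-m}$. Therefore $a_1\delta\ge c$. By \eqref{eq:trace} and Lemma~\ref{lem:P} with $k=n$,
\begin{equation}\label{eq:traceupper}
 0<\tr W\le s\Delta_n+C/a_1 .
\end{equation}
If $\Delta_n<0$, this is impossible for small $\delta$.

If $\Delta_n=0$, then $s=n+n/(q-1)\in(n,n+1)$. On the ray spanned by a unit vector $e$, we have $v(te)\approx1+tb$ with $b=|Me|\le a_1$. Moreover,
\[
 \int_0^\delta\frac{t^{n-1}\dd t}{(1+tb)^s}\le\frac{C\delta^n}{(1+\delta b)^n},\qquad
 \int_\delta^{2\delta}\frac{t^{n-1}\dd t}{(1+tb)^s}\ge\frac{c\delta^n}{(1+\delta b)^{n+1}} .
\]
Since $F\approx\delta^{-m}$ for $|y|\le2\delta$, it follows that $\alpha(\{|y|\le\delta\})\le Ca_1\delta\,\alpha(\{|y|\ge\delta\})$. Thus $\alpha(\{|y|\ge\delta\})\ge c/(a_1\delta)$. Now \eqref{eq:radial} and \eqref{eq:traceupper} give $c/(a_1\delta)\le C/a_1$, which is false for small $\delta$.
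\end{proof}

\subsection{Nonexistence on the critical arcs}\label{sub:critical}

\begin{proposition}\label{prop:critical}
Let $q>n+1$ and $\Delta_k=0$, where $1\le k\le n-1$. If $k=1$, assume that $q\ge n+\sqrt n$ or $q>n+2$. Then there is an even $f$ for which \eqref{eq:problem} has no even solution.
\end{proposition}

\begin{proof}
Put $\kappa=1-s/q$ and $b=s-k$. The hypotheses give $0<\kappa<1$, $b>0$ and $s\beta/q=k\kappa$. So \eqref{eq:pohozaev} becomes
\begin{equation}\label{eq:key}
 W=\kappa(\Id-kP).
\end{equation}
In particular, $W$ is symmetric. If $k=1$, the extra assumption says that $\beta+1\ge b$ or $\beta+1>2$. Hence
\begin{equation}\label{eq:chi}
 \chi_{\beta+1}\le C\chi_b\qquad\text{if }k=1 .
\end{equation}

Fix $m\in(\kappa,1)$. For $0<\delta<1$ and $0<r<R/4$, define
\begin{equation}\label{eq:F}
 F=(\delta^2+y_1^2)^{-m/2}e^{-U},\qquad
 U=ny_1^2+\sum_{i=2}^n\Big(\frac i2\,y_i^2+y_1^2e^{-y_i^2/r^2}\Big).
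\end{equation}
The function $U$ is bounded independently of $r$, and
\begin{equation}\label{eq:U}
 y_1\partial_1U\ge2ny_1^2,\qquad
 \partial_iU=y_i\big(i-2r^{-2}y_1^2e^{-y_i^2/r^2}\big),\qquad
 y_i\partial_iU\ge-y_1^2\qquad(i\ge2).
\end{equation}
Thus $y\cdot D\log F\le0$, and \eqref{eq:boundary} holds with $C_1=0$. By the definition of $W$,
\begin{equation}\label{eq:W}
 W_{ij}=\av{y_i\partial_jU}+W^\partial_{ij}\quad(j\ge2),\qquad
 W_{11}=d+\av{y_1\partial_1U}+W^\partial_{11},
\end{equation}
where $d=m\av{y_1^2/(\delta^2+y_1^2)}>0$.

We shall fix $r$ small and show that there is no even solution for small $\delta$. Suppose, to the contrary, that even solutions exist along a sequence $\delta\to0$. Normalize them by $H=1$. We pass to subsequences freely, and $o(1)$ refers to this sequence with $r$ fixed. Unless stated otherwise, the constants $c,C$ are independent of both $\delta$ and $r$, and inequalities hold for sufficiently small $\delta$. We write $\|\cdot\|$ for the norm of $L^2(\alpha)$.

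\smallskip\noindent\emph{Step 1: concentration near $y_1=0$.}
By \eqref{eq:moments}, $\av{1/v}\ge\av{z/v}\ge1/q$. So Lemma~\ref{lem:tight} applies. By \eqref{eq:key}--\eqref{eq:W}, $d\le W_{11}\le\kappa<m$. Therefore $\alpha(\{|y_1|\le C\delta\})\ge c$. By Lemma~\ref{lem:tight}, the set $\{|y_1|\le C\delta,\ v\le C\}$ also has $\alpha$-measure at least $c$, after adjusting the constants.

The volume of this set is at most $C(\delta/w)\prod a_i^{-1}$, and $F\le C\delta^{-m}$. The formula for $\cI_F$ in Lemma~\ref{lem:tight} now gives $c\le\delta^{1-m}w^{-1}\max(\delta,w)^m$. Thus $w\le C\delta$, and
\begin{equation}\label{eq:step1}
 |e_i\cdot E_1|\le C\delta a_i,\qquad |y_1|\le C\delta v,\qquad
 \cI_F\approx\delta^{-m}\prod_ia_i^{-1}.
\end{equation}
In particular, $a_1\delta\ge c$ and $\|y_1\|\to0$.

\smallskip\noindent\emph{Step 2: the limiting axes.}
We may assume that $a_1,\dots,a_\ell\to\infty$ and that the other $a_i$ are bounded, where $\ell\ge1$. We may also assume that the $e_i$ converge, and that $\Gamma,P,W,d$ have limits $\Gamma_\infty,P_\infty,W_\infty,d_\infty$. Let $\cN$ be the span of the limits of $e_1,\dots,e_\ell$.

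By \eqref{eq:step1}, $E_1\in\cN$. By Lemma~\ref{lem:tight} and $|y\cdot e_i|\le Cv/a_i$, we have $\cN\subset\ker\Gamma_\infty$. By Lemma~\ref{lem:P}, $P_\infty$ has trace one and its range lies in $\cN$.

Let $e\in\ker\Gamma_\infty$ and $e'\perp E_1$. Then \eqref{eq:W} and \eqref{eq:boundary} give $e\cdot W_\infty e'=0$. Take $e=E_1$ and use symmetry and \eqref{eq:W}. We obtain $W_\infty E_1=d_\infty E_1$. It follows that $W_\infty e=0$ for all $e\in\ker\Gamma_\infty\cap E_1^\perp$. By \eqref{eq:key}, such a vector satisfies $P_\infty e=e/k$, and so lies in $\cN$. Therefore
\[
 \ker\Gamma_\infty=\cN,\qquad
 P_\infty=\frac1k\Id\ \text{ on }\cN\cap E_1^\perp,\qquad
 P_\infty E_1=\frac1k\Big(1-\frac{d_\infty}\kappa\Big)E_1 .
\]
Taking the trace gives $d_\infty=\kappa(\ell-k)$. Since $0\le d_\infty\le\kappa$, either $\ell=k$ or $\ell=k+1$.

For distinct $i,j\ge2$, the identity $W_{ij}=W_{ji}$ reads $\av{y_i\partial_jU-y_j\partial_iU}=0$. By \eqref{eq:U},
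\begin{equation}\label{eq:align}
 |\Gamma_{ij}|\le2r^{-2}\av{y_1^2|y_iy_j|}=o(1)\|y_i\| .
\end{equation}
Hence $\Gamma_\infty$ is diagonal. So there is a partition $\{2,\dots,n\}=\sI\cup\sJ$ such that $\cN$ is spanned by $E_1$ and the $E_i$ with $i\in\sI$, and the $\sJ\times\sJ$ block of $\Gamma_\infty$ is invertible. Set
\[
 \sI_*=\sI\cup\{1\}\quad\text{if }\ell=k,\qquad \sI_*=\sI\quad\text{if }\ell=k+1.
\]
In both cases $|\sI_*|=k$, and $kP_\infty$ is the orthogonal projection onto $L_\infty=\operatorname{span}\{E_i:i\in\sI_*\}$.

\smallskip\noindent\emph{Step 3: adapted coordinates.}
Put $a=a_1$, $\varepsilon=a_{k+1}/a$ and $L=\operatorname{span}\{e_1,\dots,e_k\}$. Since $P\ge ca^{-2}M^2$ and $P_\infty$ has rank $k$, we have $\varepsilon\to0$. The upper bound in Lemma~\ref{lem:P} then gives $L\to L_\infty$. If $k\ge2$, the same bound with index $k-1$ shows that the $k$-th eigenvalue of $P$ is at most $Ca_k/a$. That eigenvalue tends to $1/k$, so $a_k\ge ca$.

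Write $y=(y',y'')$, where $y'=(y_i)_{i\in\sI_*}$. Then $L^\perp=\{y'=Sy''\}$ for matrices $S\to0$. Put $u=y'-Sy''$. The change of variables $y\mapsto(u,y'')$ has Jacobian one, and $|u|\approx\operatorname{dist}(y,L^\perp)$. By \eqref{eq:shape},
\begin{equation}\label{eq:v}
 c(1+a|u|)\le v\le C(a_{k+1}+a|u|).
\end{equation}
Let $\Theta=1-\sum_{i\in\sI_*}P_{ii}=[(|x''|^2+z^2)/|Y|^2]>0$. We claim that
\begin{equation}\label{eq:Theta}
 \sum_{i\in\sI_*}W_{ii}=k\kappa\Theta,\qquad
 c(\varepsilon^2+|S|^2)\le\Theta\le C\Big[\frac{|Y^{(k)}|^2}{|Y|^2}\Big]+C|S|^2 .
\end{equation}
The equality follows from \eqref{eq:key}. The upper bound holds because $x''=-S^Tx'$ on $L$. For the lower bound, Lemma~\ref{lem:P} gives $\Theta\ge ca^{-2}\sum_{j\notin\sI_*}|ME_j|^2$. This sum is the trace of $M^2$ on a subspace of dimension $n-k$, so it is at least $a_{k+1}^2$. It is also at least $a_k^2\sum_{j\notin\sI_*}\operatorname{dist}(E_j,L^\perp)^2\ge ca^2|S|^2$.

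\smallskip\noindent\emph{Case 1: $\ell=k$.}
In this case we allow all constants to depend on $r$. Now $a_{k+1}$ is bounded and $y''=(y_j)_{j\in\sJ}$. By \eqref{eq:step1} and \eqref{eq:v},
\[
 v\approx1+a|u|,\qquad \cI_F\approx\delta^{-m}a^{-k}.
\]
By \eqref{eq:U} and \eqref{eq:W}, $\sum_{i\in\sI_*}W_{ii}\ge d$. Combining this with \eqref{eq:Theta}, Lemma~\ref{lem:P} and \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:dupper}
 d\le C\big(\chi_b(a)+|S|^2\big).
\end{equation}

Let $S_i$, $i\in\sI_*$, be the rows of $S$. Since $F\le C\delta^{-m}$,
\[
 \|u\|^2\le Ca^k\int_{|u|\le2R}|u|^2(1+a|u|)^{-s}\dd u\le C\chi_b(a).
\]
For $i\in\sI$, multiply $y_i=u_i+S_iy''$ by $y''$ and take the mean. The $\sJ\times\sJ$ block of $\Gamma$ has a bounded inverse, so \eqref{eq:align} gives
\[
 |S_i|\le C\|u\|+o(1)\|y_i\|\le C\|u\|+o(1)|S_i| .
\]
Hence $|S_i|^2\le C\chi_b(a)$ for $i\in\sI$, and \eqref{eq:dupper} improves to
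\begin{equation}\label{eq:dupper2}
 d\le C\big(\chi_b(a)+|S_1|^2\big).
\end{equation}

Next apply $|y_1|\le C\delta v$ at points with $u=0$. This gives $|S_1|\le C\delta$. On the subset $\{|u|\le\delta,\ |y''|\le R/2\}$ of $B$, we therefore have $|y_1|\le C\delta$ and $F\approx\delta^{-m}$. Since $a\delta\ge c$,
\[
 d\ge\frac{ca^k}{\delta^2}\int_{|y''|\le R/2}\int_{|u|\le\delta}\frac{(u_1+S_1y'')^2}{(1+a|u|)^s}\dd u\dd y''
 \ge c\big(\chi_b(a\delta)+\delta^{-2}|S_1|^2\big).
\]
Here the mixed term integrates to zero by symmetry. As $\delta\to0$ with $a\delta\ge c$, we have $\chi_b(a\delta)/\chi_b(a)\to\infty$. This contradicts \eqref{eq:dupper2}. Thus Case 1 cannot occur for any $r$.

\smallskip\noindent\emph{Case 2: $\ell=k+1$.}
Now $a_{k+1}\to\infty$, and $y_1$ is one of the coordinates $y''$. The constants are again independent of $r$. By \eqref{eq:U}, \eqref{eq:W}, \eqref{eq:boundary} and \eqref{eq:Theta},
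\begin{equation}\label{eq:case2}
 k\kappa\Theta\le C\|y'\|^2-\frac1{2r^2}\av{y_1^2|y'|^2\,\mathbf 1_{\{|y'|\le r\}}}.
\end{equation}

We estimate the first term. For $i\in\sI$ and $j\notin\sI$, we have $|\Gamma_{ij}|=o(1)\|y'\|$. This follows from \eqref{eq:align} if $j\ge2$, and from $\|y_1\|\to0$ if $j=1$. Hence
\[
 \|y'\|^2=\av{y'\cdot u}+\av{y'\cdot Sy''}\le\|y'\|\big(\|u\|+o(1)|S|\big).
\]
By \eqref{eq:Theta}, $\|y'\|^2\le2\|u\|^2+o(\Theta)$.

By \eqref{eq:v} and Lemma~\ref{lem:tight}, $|u|/\varepsilon\le Cv/a_{k+1}$ tends to zero in $\alpha$-measure. So the set $\{|u|\le\varepsilon\}$ contributes $o(\varepsilon^2)=o(\Theta)$ to $\|u\|^2$. On its complement we use $v\ge ca|u|$ and $F\le C|y_1|^{-m}$, which is integrable in $y''$. We obtain
\begin{equation}\label{eq:positive}
 \|y'\|^2\le\frac{Ca^{-s}}{\cI_F}\int_\varepsilon^{2R}t^{1-b}\dd t+o(\Theta).
\end{equation}

For the second term in \eqref{eq:case2}, integrate over the region
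\[
 R/4\le y_1\le R/2,\qquad |(y_j)_{j\in\sJ}|\le R/4,\qquad \varepsilon<|u|<r/2 .
\]
For small $\delta$, this region lies in $B\cap\{|y'|\le r\}$. On it, $F\ge c$ and $v\le Ca|u|$. The mean of $|y'|^2=|u+Sy''|^2$ over a sphere $|u|=t$ is at least $t^2$. Therefore
\begin{equation}\label{eq:neg}
 \av{y_1^2|y'|^2\,\mathbf 1_{\{|y'|\le r\}}}\ge\frac{ca^{-s}}{\cI_F}\int_\varepsilon^{r/2}t^{1-b}\dd t .
\end{equation}

As $\varepsilon\to0$, the ratio of the integral in \eqref{eq:neg} to that in \eqref{eq:positive} tends to $(r/4R)^{(2-b)_+}$. Moreover,
\[
 r^{-2}(r/4R)^{(2-b)_+}\ge cr^{-\min\{b,2\}}\longrightarrow\infty\qquad(r\to0).
\]
The constants in \eqref{eq:case2}--\eqref{eq:neg} do not depend on $r$. So we may fix $r$ at the outset so small that the term \eqref{eq:neg} absorbs the integral term of \eqref{eq:positive} in \eqref{eq:case2}. This leaves $k\kappa\Theta\le o(\Theta)$, which is impossible because $\Theta>0$.

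Both cases are excluded. Hence the function \eqref{eq:F}, with this $r$ and sufficiently small $\delta$, admits no even solution.
\end{proof}

\subsection{The exact range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Propositions~\ref{prop:super} and~\ref{prop:critical} give nonexistence in cases (N1)--(N3). Suppose now that none of these cases holds.

If $p\ge0$, then (A3) holds with any $s<1$ and with $q$ replaced by $\max\{q,1\}$. If $p<0$ and $q\le0$, then (A3) holds with $s=-p$ and with $q$ replaced by $1/2$. In both cases Theorem~\ref{thm:flow} gives a solution.

Let $p=-s<0<q$, so that $\Delta_n>0$. If $\Delta_1>0$, Theorem~\ref{thm:flow} applies again. If $\Delta_1\le0$, then $s<q$ and $q>n+1$. Since (N2) fails, $\Delta_k\ne0$ for all $k\ge2$. When $\Delta_1<0$, Theorem~\ref{thm:middle} gives a solution. When $\Delta_1=0$, the failure of (N3) means that \eqref{eq:exceptional} holds, and Proposition~\ref{prop:arc} gives a solution.
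\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl., {\bf 55} (1976) 269--296.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{Chen} H. Chen, \emph{On a generalised Blaschke--Santal\'o inequality}, arXiv:1808.02218.

\bibitem{CCL} H. Chen, S. Chen and Q. R. Li, \emph{Variations of a class of Monge--Amp\`ere-type functionals and their applications}, Anal. PDE, {\bf 14} (2021) 689--716.

\bibitem{CLLX} L. Chen, Y. N. Liu, J. Lu and N. Xiang, \emph{Existence of smooth even solutions to the dual Orlicz--Minkowski problem}, J. Geom. Anal., {\bf 32} (2022) Art. 40.

\bibitem{CW} K. S. Chou and X. J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math., {\bf 205} (2006) 33--83.

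\bibitem{DLL} S. Ding, G. Li and M. Liu, \emph{Non-even capillary $L^p$ Minkowski problem for $1<p<n+1$}, arXiv:2612.33883.

\bibitem{DuLiuLu} S. Z. Du, Y. N. Liu and J. Lu, \emph{Multiplicity and nonexistence for the $L_p$ dual Minkowski problem}, arXiv:2104.07426.

\bibitem{GaoPQ} Y. Gao, \emph{The capillary $L_p$ dual Minkowski problem for $p>q$ in higher dimensions}, arXiv:2609.07158.

\bibitem{Gao} Y. Gao, \emph{The dual Orlicz--Minkowski problem for capillary hypersurfaces}, arXiv:2611.02674.

\bibitem{GLW} Q. Guang, Q. R. Li and X. J. Wang, \emph{The $L_p$-Minkowski problem with super-critical exponents}, arXiv:2203.05099.

\bibitem{GLWDual} Q. Guang, Q. R. Li and X. J. Wang, \emph{Flow by Gauss curvature to the $L_p$ dual Minkowski problem}, Math. Eng., {\bf 5} (2023), no. 3.

\bibitem{HHI} J. R. Hu, Y. X. Hu and M. N. Ivaki, \emph{Capillary $L_p$ Minkowski flows}, arXiv:2509.06110.

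\bibitem{HHY} J. R. Hu, Y. X. Hu and B. Yang, \emph{Capillary John ellipsoid theorem with applications to capillary curvature problems}, arXiv:2603.27252.

\bibitem{HHYFlow} J. R. Hu, Y. X. Hu and B. Yang, \emph{Capillary $L_p$ dual Minkowski flow}, arXiv:2611.02732.

\bibitem{HI} Y. X. Hu and M. N. Ivaki, \emph{Capillary curvature images}, arXiv:2505.12921.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature measures}, Adv. Math., {\bf 329} (2018) 85--132.

\bibitem{MWW} X. Q. Mei, G. F. Wang and L. J. Weng, \emph{The capillary Minkowski problem}, Adv. Math., {\bf 469} (2025) 110230.

\bibitem{MWWLp} X. Q. Mei, G. F. Wang and L. J. Weng, \emph{The capillary $L_p$-Minkowski problem}, Trans. Amer. Math. Soc., to appear; arXiv:2505.07746.

\bibitem{MWWX} X. Q. Mei, G. F. Wang, L. J. Weng and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, Math. Z., {\bf 310} (2025).

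\end{thebibliography}
\end{document}
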